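\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\db}{{\bar{\mathfrak d}}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathsf m}
\newcommand{\normal}{\mathsf N}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ham}{\operatorname{Ham}}

\title{Minimax Rates for Likelihood Based Distribution Regression\\
with Conditional Deep Generative Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distribution regression when the response is a function of a covariate and a latent variable, observed with Gaussian noise. Kumar, Yang and Lin (2024) bounded the Hellinger and Wasserstein errors of a sieve maximum likelihood estimator (MLE) in this model. We improve both bounds and give matching lower bounds. For generators with separate H\"older smoothness in the two arguments, we find the minimax Hellinger rate up to constants at every noise level. It has two regimes, and in one of them it is polynomially faster than the known rate. We then combine sieve MLEs fitted at several levels of injected noise. When the true noise is polynomially small, the resulting estimator attains the minimax Wasserstein rate for the noiseless conditional distribution, with no assumption on the geometry of its support. This rate is exact up to constants, except for a logarithmic gap in effective latent dimension two. For composite generators, the Wasserstein exponent improves from $\beta_*/(2\beta_*+2t_*)$ to $\beta_*/(2\beta_*+t_*)$, which is optimal in general. One sieve of sparse ReLU networks attains all these rates adaptively, up to logarithmic factors.
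\end{abstract}

\noindent\textbf{Keywords:} Distribution Regression; Conditional Deep Generative Models; Sieve MLE; Minimax Rate; Wasserstein Deconvolution.

\section{Introduction}

Distribution regression asks for the whole law of a response $Y\in\R^D$ given a predictor $X\in\R^\pp$. A conditional generative model describes this law through a sampler: a map, usually a deep network, that turns the predictor and a latent variable $Z\in\R^\dd$ into a response. The description remains available when the response lies near a low-dimensional set, and it stays simple when that set folds or crosses itself. We consider the model
\begin{equation}\label{eq:model}
Y=G_*(Z,X)+\sigma_*\xi,\qquad \xi\sim\normal(0,I_D).
\end{equation}
There are two targets: the conditional density $p_*$ of $Y$, and the intrinsic conditional distribution $Q_*(\cdot|x)$, which is the law of $G_*(Z,x)$.

\citet{KYL}, extending \citet{CKKL}, analysed a sieve MLE for \eqref{eq:model}. For a generator of smoothness $\beta_*$ and intrinsic dimension $t_*$, and with $\kappa=t_*/\beta_*$, their main theorem gives the Hellinger rate
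\begin{equation}\label{eq:oldH}
(n\sigma_*^{\kappa})^{-1/(2+\kappa)}\log^2n .
\end{equation}
They obtain the same rate with $\kappa=\dd/\beta_Z+\pp/\beta_X$ when $G_*$ has smoothness $\beta_Z$ in $z$ and $\beta_X$ in $x$. If the range of $G_*$ has positive reach and empty interior, they also bound the Wasserstein error for $Q_*$. After the best perturbation of the data, that bound is
\begin{equation}\label{eq:oldW}
n^{-\beta_*/(2\beta_*+2t_*)}\log^2n+\sigma_*\sqrt{\log n}.
\end{equation}

Two steps of this analysis lose powers of $n$. The first measures complexity on the generators, although the noise hides most of their fine structure in $z$. The second passes from Hellinger to Wasserstein distance at a single noise level, and so charges every misplaced unit of mass as if it had to cross the whole support. We replace both steps.

\subsection{List of contributions}
In this summary we take $\beta_Z\ge1$ and $\dd\le D$. The theorems also treat $\beta_Z<1$.
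\begin{itemize}[leftmargin=*,itemsep=1pt]
\item For generators of smoothness $(\beta_Z,\beta_X)$ and all $\sigma_*\in(0,1]$, the minimax Hellinger rate is
\[
1\wedge(n\sigma_*^{\kappa})^{-1/(2+\kappa)}\wedge\big(n\sigma_*^{\dd+\pp/\beta_X}\big)^{-\beta_X/(2\beta_X+\pp)},
\]
and a penalized sieve MLE attains it (Theorems \ref{thm:main} and \ref{thm:minimax}). At a fixed noise level, the exponent does not involve the latent dimension.

\item For the same generators, $\dd\ne2$ and $\sigma_*=n^{-\alpha}$ with $\alpha>0$, the minimax Wasserstein rate is
\begin{equation}\label{eq:newW}
n^{-1/\{2+\pp/\beta_X+(\dd-2)_+/\beta_Z\}}+
\begin{cases}\sigma_*/\sqrt{\log n}&\text{if $\sigma_*$ is known},\\
\sigma_*&\text{if only its order is known}.\end{cases}
\end{equation}
It is attained by combining $O(\log n)$ sieve MLEs (Theorems \ref{thm:wass} and \ref{thm:minimax}). We need no reach condition, no injectivity of the generator, and no condition on the law of $X$. For $\dd=2$ our bounds differ by at most a factor $\log n$.

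\item For composite generators we remove the logarithm from \eqref{eq:oldH}, and we replace \eqref{eq:oldW} by $n^{-\beta_*/(2\beta_*+t_*)}+\sigma_*$, again without a reach condition. Both rates are minimax when the composition has enough covariates and width. Even without covariates, no better Wasserstein exponent can be stated in terms of $(\beta_*,t_*)$ alone when $\beta_*\ge1$ and $t_*\ge3$ (Theorem \ref{thm:nocov}). In particular, the lower bound of \citet{LKC} is not sharp for all composite classes.

\item A sieve of sparse ReLU networks that does not use the smoothness or the structure of $G_*$ attains the upper bounds up to logarithmic factors (Theorem \ref{thm:nn}).
\end{itemize}

\subsection{Other relevant literature}
Without covariates, \citet{LKC} obtained $n^{-\beta_*/(2\beta_*+t_*)}+\sigma_*$, up to logarithms, with an adversarial estimator. They proved a lower bound with $t_*-2$ in place of $t_*$, and conjectured that it is sharp at least in special cases. For a single H\"older generator of smoothness at least two and noiseless data, \citet{SAL} attained that lower bound up to logarithms. \citet{MTL} extended the sieve MLE to stratified spaces, with the exponents of \eqref{eq:oldH} and \eqref{eq:oldW}.

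Three papers on noiseless conditional models are closest to \eqref{eq:newW}. \citet{TI} obtain its first term up to logarithms for $\beta_Z\ge2$, $\beta_X\le1$ and a regular design. \citet{PMK} find exact rates for $\beta_X\le1$ and arbitrary designs, when the response law is unrestricted or has a Besov density in the ambient space. Both papers impose the covariate smoothness on the conditional laws, which is weaker than imposing it on the generator. Both pool observations over covariate cells, which does not exploit smoothness beyond Lipschitz. \citet{TY} allow higher smoothness and obtain minimax rates up to logarithms, for smooth densities on manifolds of positive reach. Thus the exponent in \eqref{eq:newW} has appeared before in parts of its range. What is new is that it holds for every $\beta_X$ with no geometric regularity, with no logarithmic factor, with the exact cost of noise, and for a likelihood based method.

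Several of our tools are borrowed. The oracle inequality for penalized likelihood goes back to \citet{BC}; see also \citet{Zhang}. Local moment matching for Gaussian mixtures is used by \citet{GV}, and comparison through Hermite expansions by \citet{WY}. \citet{KC} realize mixtures by generators with a one-dimensional latent variable. Our multiscale inequality is a Gaussian version of the dyadic bounds in \citet{WB}, combined with a deconvolution step as in \citet{Nguyen}. \citet{OAS} fit separate networks at different noise levels to obtain Wasserstein rates for diffusion models. Logarithmic gains from a known, vanishing noise level appear in the univariate deconvolution results of \citet{DM}.

\section{Conditional deep generative models and their optimal rates}

We observe $n\ge2$ independent copies of $(X,Y)$ from \eqref{eq:model}. The variables $Z$, $X$ and $\xi$ are independent, $Z$ is uniform on $[0,1]^\dd$ with $\dd\ge1$, and $X$ has an arbitrary unknown law $\mu_X$ on $[0,1]^\pp$. For a generator $g$, let $Q_g(\cdot|x)$ be the law of $g(Z,x)$. Put $p_{g,\sigma}(\cdot|x)=Q_g(\cdot|x)*\phi_\sigma$, where $\phi_\sigma$ is the density of $\normal(0,\sigma^2I_D)$. Then $Q_*=Q_{G_*}$ and $p_*=p_{G_*,\sigma_*}$. Distances are integrated over the covariate:
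\[
d_H^2(p_1,p_2)=\E_X\!\int\big(\sqrt{p_1(y|X)}-\sqrt{p_2(y|X)}\big)^2dy,\qquad
d_1(p_1,p_2)=\E_X\|p_1(\cdot|X)-p_2(\cdot|X)\|_1,
\]
and $W_1(Q_1,Q_2)=\E_XW_1(Q_1(\cdot|X),Q_2(\cdot|X))$. The mean Hellinger distance used by \citet{KYL} lies between $d_1/2$ and $d_H$, so our upper and lower bounds apply to it.

The generator $G_*$ belongs to a class $\G$ of one of two kinds. The H\"older norm $\|\cdot\|_\beta$ is defined in Appendix \ref{app:not}.

\begin{assumption}[Composite structure]\label{as:comp}
$\G$ consists of all maps $f_q\circ\dots\circ f_0$ with $f_j:\Omega_j\to\Omega_{j+1}$. Here $\Omega_0=[0,1]^{\dd+\pp}$ with $\pp\ge0$, $\Omega_j=[-1,1]^{d_j}$ for $1\le j\le q$, and $\Omega_{q+1}=[-K,K]^D$. Each component of $f_j$ depends on at most $t_j\ge1$ variables and has $\beta_j$-H\"older norm at most $K$. Let $\widetilde\beta_j=\beta_j\prod_{l>j}(\beta_l\wedge1)$, let $j_*$ maximize $t_j/\widetilde\beta_j$, and put
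\[
\beta_*=\widetilde\beta_{j_*},\qquad t_*=t_{j_*},\qquad\kappa=t_*/\beta_* .
\]
\end{assumption}

\begin{assumption}[Smoothness disparity]\label{as:disp}
$\pp\ge1$, and $\G$ consists of all maps $G:[0,1]^{\dd+\pp}\to\R^D$ whose components satisfy $\|G_i(\cdot,x)\|_{\beta_Z}\le K$ and $\|G_i(z,\cdot)\|_{\beta_X}\le K$ for all $x$ and $z$. Here $\beta_Z,\beta_X>0$. Put
\[
a=\dd/\beta_Z,\qquad b=\pp/\beta_X,\qquad\kappa=a+b,\qquad\gamma=\beta_Z\wedge1,\qquad\db=\dd/\gamma .
\]
\end{assumption}

We call $\db$ the effective latent dimension. \citet{KYL} formulate smoothness disparity through mixed derivatives. We use the usual anisotropic class, which requires none, and our statements refer to this class. Unless we say otherwise, constants depend only on the dimensions and the parameters of $\G$.

\subsection{Convergence rates of the sieve MLE}

Let $\Theta$ be a finite set of pairs $(g,\sigma)$, with a penalty $\lambda$ such that $\sum_\Theta e^{-\lambda}\le1$. Write $\ell_n(g,\sigma)=n^{-1}\sum_i\log p_{g,\sigma}(Y_i|X_i)$. A \emph{sieve MLE} with optimization error $\eta_n\ge0$ is any $\widehat p=p_{\widehat g,\widehat\sigma}$ with $(\widehat g,\widehat\sigma)\in\Theta$ and
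\begin{equation}\label{eq:mle}
(\ell_n-2\lambda/n)(\widehat g,\widehat\sigma)\ge\max_\Theta\,(\ell_n-2\lambda/n)-\eta_n .
\end{equation}
The penalty allows the size of the sieve to vary with the unknown noise level. We begin by counting the densities that can be told apart at noise level $\sigma$.

\begin{lemma}\label{lem:entropy}
For $\sigma\in(0,2]$ and $\eps\in(0,1]$ there is a finite set $\F(\sigma,\eps)$ of ReLU networks with
\[
\log|\F(\sigma,\eps)|\lesssim
\begin{cases}
(\sigma\eps)^{-\kappa}&\text{under Assumption \ref{as:comp}},\\
\big\{(\sigma\eps)^{-a}\wedge\sigma^{-\db}\big\}(\sigma\eps)^{-b}&\text{under Assumption \ref{as:disp}},
\end{cases}
\]
such that for each $G\in\G$ some $g\in\F(\sigma,\eps)$ satisfies $\sup_x\chi^2\big(p_{G,\sigma}(\cdot|x),p_{g,\sigma}(\cdot|x)\big)\lesssim\eps^2$.
\end{lemma}

The proof is in Appendix \ref{app:entropy}. The new bound is the one containing $\sigma^{-\db}$. On a latent cell of side $\sigma^{1/\gamma}$, the data depend on the generator only through its local moments. These moments are $\beta_X$-smooth in $x$, and their influence decays so fast that all of them together cost no more than one function of $x$. Equating the entropy with $n\eps^2$ leads to
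\begin{equation}\label{eq:eps}
\eps_n(\sigma)=
\begin{cases}
1\wedge(n\sigma^\kappa)^{-1/(2+\kappa)}&\text{under Assumption \ref{as:comp}},\\
1\wedge(n\sigma^\kappa)^{-1/(2+\kappa)}\wedge(n\sigma^{\db+b})^{-1/(2+b)}&\text{under Assumption \ref{as:disp}}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:comp} or \ref{as:disp} there is a sieve $(\Theta,\lambda)$ of ReLU generators, depending only on $n$ and $\G$, with the following property. For all $G_*\in\G$, $\sigma_*\in(0,2]$ and $u>0$,
\[
P_*\Big(d_H^2(\widehat p,p_*)>C\eps_n(\sigma_*)^2+\eta_n+\frac{3u}n\Big)\le2e^{-u},
\qquad
\E\,d_H^2(\widehat p,p_*)\le C\eps_n(\sigma_*)^2+\eta_n .
\]
\end{theorem}

The proof is in Appendix \ref{app:main}.

\begin{remark}
Let $\sigma_*=n^{-\alpha}$ under Assumption \ref{as:disp}. The last term of \eqref{eq:eps} is smaller than \eqref{eq:oldH} by a power of $n$ whenever $0\le\alpha<1/\{(\beta_Z\vee1)(2+\kappa)-2\}$. At $\alpha=0$ the rate is $n^{-\beta_X/(2\beta_X+\pp)}$, the rate of ordinary mean regression.
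\end{remark}

\subsection{Neural network class}

The sieve of Theorem \ref{thm:main} is tailored to $\G$. We now use a sieve that is not. Put $L=\lceil\log^2n\rceil$. Let $\F_s$ be the class of feedforward ReLU networks on $[0,1]^{\dd+\pp}$ with at most $L$ hidden layers, width at most $s$, and at most $s$ nonzero parameters, all in $[-1,1]$. Outputs are clipped to $[-K,K]^D$. Let $\F_s^\circ\subset\F_s$ be a smallest $e^{-L}$-net in the supremum norm. By Lemma 5 of \citet{SH},
\begin{equation}\label{eq:nnent}
\log|\F_s^\circ|\lesssim s\log^3n,\qquad s\le n .
\end{equation}
Put $\varsigma_i=2(1+1/n)^{-i}$. The \emph{sparse network sieve} consists of the pairs $(g,\varsigma_i)$ with $g\in\F_s^\circ$, $1\le s\le n$ and $0\le i<n^2$. Its penalty is $\lambda=\log|\F_s^\circ|+3\log n$, minimized over $s$ if $g$ occurs more than once.

\begin{theorem}\label{thm:nn}
For the sparse network sieve and all $G_*\in\G$ and $\sigma_*\in(0,2]$,
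\[
\E\,d_H^2(\widehat p,p_*)\le C\eps_n(\sigma_*)^2(\log n)^{r_0}+\eta_n,
\]
where $r_0=4$ under Assumption \ref{as:comp} and $r_0=D+\pp+4$ under Assumption \ref{as:disp}.
\end{theorem}

The proof is in Appendix \ref{app:nn}. In the new regime, the network that we construct does not approximate $G_*$. It only reproduces the local moments of $G_*$, which takes fewer parameters.

\subsection{Wasserstein convergence of the intrinsic conditional distributions}

The next inequality replaces the single-scale comparison in Theorem 2 of \citet{KYL}. It charges a discrepancy seen at noise level $\tau$ with a transport cost of order $\tau$.

\begin{lemma}\label{lem:multi}
Let $\tau_j=2^j\tau_0$ for $0\le j\le J$, with $\tau_J>1/2$. Let $f$ be $1$-Lipschitz on $\R^D$ with $|f|\le R$. For all probability measures $Q,Q'$ on $\R^D$ and all $T\ge1$,
\[
\Big|\int f\,d(Q-Q')\Big|\le C(D,R)\Big\{\frac{\tau_0}T+e^{T^2}\sum_{j=0}^J\tau_j\|(Q-Q')*\phi_{\tau_j}\|_1\Big\}.
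\]
\end{lemma}

Let $\sigma_{\min}\ge0$ be a known lower bound for $\sigma_*$; the choice $\sigma_{\min}=0$ is allowed. Put $\tau_0=\sigma_{\min}\vee n^{-1}$, $J=\lfloor\log_2(1/\tau_0)\rfloor$ and $\tau_j=2^j\tau_0$. The estimator is built in three steps.
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item Draw independent $\xi_i'\sim\normal(0,I_D)$. For $0\le j\le J$, let $\widehat p_j$ be a sieve MLE with $\eta_n\le1/n$, computed from the perturbed data $\big(X_i,\,Y_i+(\tau_j^2-\sigma_{\min}^2)^{1/2}\xi_i'\big)$.
\item For each $x$, let the probability measure $\widetilde Q_x$ minimize, to within $1/n$, the convex criterion
\[
\Lambda_x(Q)=\sum_{j=0}^J\tau_j\|Q*\phi_{\tau_j}-\widehat p_j(\cdot|x)\|_1 .
\]
\item Let $\widehat Q(\cdot|x)$ be the image of $\widetilde Q_x$ under the projection $\Pi$ onto $[-K,K]^D$.
\end{enumerate}
The criterion is weakly continuous in $Q$. Taking the first near-minimizer in a fixed countable dense family therefore makes $\widehat Q$ measurable. Define
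\begin{equation}\label{eq:delta}
\delta_n=
\begin{cases}
n^{-\beta_*/(2\beta_*+t_*)}&\text{under Assumption \ref{as:comp}},\\
n^{-1/\{2+b+(\db-2)_+/(\beta_Z\vee1)\}}&\text{under Assumption \ref{as:disp}}.
\end{cases}
\end{equation}
We call Assumption \ref{as:disp} with $\db=2$ the \emph{critical case}. Put $\Delta_n=\delta_n\log n$ in that case, and $\Delta_n=\delta_n$ otherwise.

\begin{theorem}\label{thm:wass}
Let Assumption \ref{as:comp} or \ref{as:disp} hold, and let $0\le\sigma_{\min}\le\sigma_*\le1$. With the sieve of Theorem \ref{thm:main},
\[
\E\,W_1(\widehat Q,Q_*)\lesssim\Delta_n+\frac{\sigma_{\min}}{\sqrt{\log(e+\sigma_{\min}/\Delta_n)}}+\sqrt{\sigma_*^2-\sigma_{\min}^2}.
\]
In particular, $\sigma_{\min}=0$ gives $\E\,W_1(\widehat Q,Q_*)\lesssim\Delta_n+\sigma_*$. With the sparse network sieve, the same bounds hold with $\Delta_n(\log n)^{r_0/2}$ in place of $\Delta_n$.
\end{theorem}

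Lemma \ref{lem:multi} and Theorem \ref{thm:wass} are proved in Appendix \ref{app:wass}. As an example, take a generator of smoothness two with $\dd=4$ and $\pp=2$. At a fixed noise level, the Hellinger rate improves from $n^{-1/5}\log^2n$ to $n^{-1/3}$. When the noise is negligible, the Wasserstein rate improves from $n^{-1/8}\log^2n$ to $n^{-1/4}$.

\subsection{Characterization of the minimax rates}

\subsubsection{Matching lower bounds}

A lower bound needs the class to have room for its nominal complexity. The following conditions are used only for this purpose.

\begin{assumption}[Richness]\label{as:rich}
$\mu_X$ is uniform, and $K$ exceeds a constant determined by the other parameters. Under Assumption \ref{as:comp}, we have $t_*\le\pp$, $j_*<q$, $t_q\ge2$, and $d_j\ge t_*+1$ for $1\le j\le q$. Under Assumption \ref{as:disp}, we have $\dd\le D$ if $\beta_Z\ge1$, and $\db<D$ if $\beta_Z<1$.
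\end{assumption}

For a set $\Sigma$ of noise levels, let
\[
\mathfrak M_n(\Sigma)=\inf_{\widehat Q}\ \sup_{G_*\in\G,\ \sigma_*\in\Sigma}\E\,W_1(\widehat Q,Q_*),
\]
where the infimum is over all estimators.

\begin{theorem}\label{thm:minimax}
Let Assumption \ref{as:comp} or \ref{as:disp} hold, together with Assumption \ref{as:rich}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Uniformly in $\sigma_*\in(0,1]$, which the estimator may use,
\[
\inf_{\widehat p}\sup_{G_*\in\G}\E\,d_H(\widehat p,p_*)\asymp\inf_{\widehat p}\sup_{G_*\in\G}\E\,d_1(\widehat p,p_*)\asymp\eps_n(\sigma_*).
\]
\item Let $\sigma=n^{-\alpha}$ for a fixed $\alpha>0$, or let $\sigma=0$. Outside the critical case, as $n\to\infty$,
\[
\mathfrak M_n(\{\sigma\})\asymp\delta_n+\frac\sigma{\sqrt{\log n}},\qquad
\mathfrak M_n([\sigma/2,\sigma])\asymp\mathfrak M_n([0,\sigma])\asymp\delta_n+\sigma,
\]
with constants that may depend on $\alpha$. In the critical case the lower bounds hold as stated, and the upper bounds hold with $\delta_n\log n$ in place of $\delta_n$.
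\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:lower}.

\begin{remark}
Suppose that $D\ge2$ under Assumption \ref{as:comp}, or that $\beta_Z\ge1$ and $\dd<D$ under Assumption \ref{as:disp}. Every generator used in the lower bounds for known noise then has a convex range with empty interior. So the reach condition of \citet{KYL} would not improve these rates.
\end{remark}

\subsubsection{Composite generators without covariates}

In \eqref{eq:delta}, two latent dimensions come free of charge under Assumption \ref{as:disp}. One might hope for the same gain for composite generators when $\pp=0$. This would make the lower bound $\max_jn^{-\beta_j/(2\beta_j+t_j-2)}$ of \citet{LKC} sharp. The next result shows that almost all of the gain can disappear.

\begin{theorem}\label{thm:nocov}
Fix $\beta\ge1$ and integers $t\ge3$ and $k\ge1$. In Assumption \ref{as:comp} take $\pp=0$, $\dd=D=kt+1$, $q=3$, $d_1=d_2=d_3=2\dd$, $K$ large, and
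\[
(t_0,\dots,t_3)=(1,k,t,2),\qquad(\beta_0,\dots,\beta_3)=(\beta,k\beta,\beta,2\beta).
\]
Then $(\beta_*,t_*)=(\beta,t)$, and for every $\sigma\ge0$,
\[
\mathfrak M_n(\{\sigma\})\gtrsim n^{-\beta/(2\beta+t')},\qquad t'=\frac{kt-2}{k+\beta+1}.
\]
\end{theorem}

The proof is in Appendix \ref{app:nocov}. For this class the bound of \citet{LKC} is $n^{-\beta/(2\beta+t-2)}$. It is polynomially smaller than the minimax risk as soon as $2k-2>(t-2)(\beta+1)$. Since $t'\to t$ as $k\to\infty$, the exponent $\beta_*/(2\beta_*+t_*)$ in Theorem \ref{thm:wass} is the best one that is valid for all composite classes with these indices.

\section{Discussion}

The gap between the known rates of likelihood based and adversarial estimators in this model is not a limitation of the likelihood. Sieve MLEs attain the minimax Hellinger rate at each noise level, and combining noise levels turns this into the minimax Wasserstein rate. The shape of the support plays no part in either step.

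Three questions remain open. In the critical case $\db=2$ we do not determine the power of $\log n$. At a fixed known noise level, Theorem \ref{thm:wass} gives the Wasserstein rate $(\log n)^{-1/2}$, which we do not claim to be sharp. For composite classes outside Assumption \ref{as:rich}, we do not know how the exact rate depends on the full architecture. Our results are statistical: they assume that \eqref{eq:mle} can be solved, and we report no numerical experiments.

\newpage
\appendix
\begin{center}{\bf\Large Supplementary Materials}\end{center}

\section{Notation and standard facts}\label{app:not}

For a function $f$ on a cube, $\|f\|_\beta$ is the largest of the supremum norms of its partial derivatives of order at most $\lceil\beta\rceil-1$ and the H\"older constants, with exponent $\beta-\lceil\beta\rceil+1$, of those of top order. For densities and kernels, $\|\cdot\|_1$ is the $L^1$ norm. We write $\chi^2(p_1,p_2)=\int(p_1-p_2)^2/p_2$ and $\KL(p_1,p_2)=\int p_1\log(p_1/p_2)\le\chi^2(p_1,p_2)$. For conditional densities, $\KL$ is averaged over $X$. These divergences and the squared Hellinger distance are jointly convex, and they do not increase when both arguments are convolved with the same law.

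For $k\in\mathbb N_0^D$, put $\mm_k(\nu)=\int y^k\nu(dy)$. We often use that
\begin{equation}\label{eq:fact}
\sum_{k\in\mathbb N_0^D}B^{|k|}(k!)^{-c}<\infty\qquad\text{for all }B,c>0 .
\end{equation}
Fix a smooth $\psi:\R\to[0,1]$ with support in $(0,1)$ and $\psi=1$ on $[1/4,3/4]$. Put $\psi_r(v)=\prod_{i\le r}\psi(v_i)$. The first coordinate vector is $e_1$, and $\Ham$ is the Hamming distance. We use four standard results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=1pt]
\item For all $R,\delta>0$, the set $\{\|f\|_\beta\le R\}$ on a fixed $r$-dimensional cube is covered by at most $\exp\{C(R/\delta)^{r/\beta}\}$ supremum-norm balls of radius $\delta$ \citep{KT}. One ball suffices if $\delta\ge R$.

\item On a fixed cube, $\|fg\|_\beta\le C(\|f\|_\infty\|g\|_\beta+\|f\|_\beta\|g\|_\infty)$ \citep[Theorem A.7]{Hor}.

\item The Hermite polynomials $H_k$ are orthogonal in $L^2(\phi_1)$, with squared norms $k!$. If $\nu$ has compact support, or $\nu=\normal(0,\rho^2I_D)$ with $\rho<1$, then $(\nu*\phi_1)/\phi_1=\sum_k\mm_k(\nu)H_k/k!$ in $L^2(\phi_1)$. By hypercontractivity \citep{Nel}, $\|\sum_kc_kH_k/k!\|^2_{L^4(\phi_1)}\le\sum_k3^{|k|}c_k^2/k!$.

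\item Consider models indexed by $\theta\in\{0,1\}^M$. Suppose that the laws of one observation have squared Hellinger distance at most $1/(4n)$ whenever $\Ham(\theta,\theta')=1$. Suppose also that the loss is a metric, and that the targets are at distance at least $\omega\Ham(\theta,\theta')/M$. Then the minimax risk is at least $\omega/8$. This is Assouad's lemma \citep[Theorem 2.12]{Tsy}, applied to the index nearest to the estimator.
\end{enumerate}

\section{Proof of Lemma \ref{lem:entropy}}\label{app:entropy}

We compare mixing measures in the distance $d_M(\nu,\nu')=\sup_k|\mm_k(\nu)-\mm_k(\nu')|/(k!)^{1/4}$.

\begin{lemma}\label{lem:moment}
Let $\nu,\nu'$ be probability measures on $[-R,R]^D$. With constants depending only on $R$ and $D$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\chi^2(\nu*\phi_1,\nu'*\phi_1)\lesssim d_M(\nu,\nu')^2$;
\item $d_M(\nu,\nu')\lesssim W_1(\nu,\nu')$;
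\item $d_M(\nu,\nu')\lesssim e^{-m}$ if $\mm_k(\nu)=\mm_k(\nu')$ for all $|k|\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\{(\nu-\nu')*\phi_1\}/\phi_1$. We have $\nu'*\phi_1(y)\ge\phi_1(y)e^{-R|y|_1-DR^2/2}$. By Cauchy--Schwarz and (F3),
\[
\chi^2\lesssim\int F^2e^{R|y|_1}\phi_1\lesssim\|F\|^2_{L^4(\phi_1)}\le d_M(\nu,\nu')^2\sum_k3^{|k|}(k!)^{-1/2}.
\]
With \eqref{eq:fact}, this proves (i). On the cube, $y^k$ has Lipschitz constant at most $B^{|k|}$ for some $B=B(R,D)$, which gives (ii). For $|k|>m$, the moments differ by at most $2R^{|k|}\le2e^{-m}(eR)^{|k|}$, which gives (iii).
\end{proof}

Put $\delta=\sigma\eps$. We prove the two entropy bounds separately, and use the smaller set under Assumption \ref{as:disp}.

\medskip\noindent\textbf{Step 1: the bound $\delta^{-\kappa}$.}
If $\|G-g\|_\infty\lesssim\delta$, convexity gives $\chi^2(p_{G,\sigma}(\cdot|x),p_{g,\sigma}(\cdot|x))\le e^{C\eps^2}-1\lesssim\eps^2$. ReLU networks are dense in the continuous functions on the cube. It therefore suffices to find a $C\delta$-net of $\G$ with log-cardinality $O(\delta^{-\kappa})$.

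Under Assumption \ref{as:comp}, put $B_j=\prod_{l>j}(\beta_l\wedge1)$. Cover the admissible components of $f_j$ to accuracy $\delta^{1/B_j}$, with admissible centres. The later layers compose to a $B_j$-H\"older map, so replacing the layers one at a time changes $G$ by $O(\delta)$. By (F1), the log-cardinality is $O(\sum_j\delta^{-t_j/\widetilde\beta_j})=O(\delta^{-\kappa})$.

Under Assumption \ref{as:disp}, let $U\subset[0,1]^\dd$ be a cube of side at most $\delta^{1/\beta_Z}$. Let $I$ be a cube of side at most $\delta^{1/\beta_X}$ that meets $[0,1]^\pp$. Let $T_I(z,\cdot)$ be the Taylor polynomial of $G(z,\cdot)$, of degree $\lceil\beta_X\rceil-1$, at a fixed point of $I\cap[0,1]^\pp$. Let $\mathcal L_U$ be tensor Lagrange interpolation in $z$ on equispaced nodes of $U$, of degree $\lceil\beta_Z\rceil$ in each variable. This operator is bounded in the supremum norm, uniformly in $U$, and reproduces Taylor polynomials in $z$. Hence, for $z\in U$ and $x\in I\cap[0,1]^\pp$,
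\begin{equation}\label{eq:poly}
|G-T_I|\lesssim\delta,\qquad
|G-\mathcal L_UT_I|\le|G-\mathcal L_UG|+|\mathcal L_U(G-T_I)|\lesssim\delta .
\end{equation}
So for every $u\le K$, the class lies within $u$ of a linear space of piecewise polynomials of dimension $O(u^{-\kappa})$. We now argue as in \citet{Lor}. A subset of $\G$ of diameter $8u$ has its approximants in a ball of radius $10u$ in this space. Covering that ball by balls of radius $u$ splits the subset into $\exp(Cu^{-\kappa})$ parts of diameter at most $4u$. Repeating this over dyadic $u\ge\delta$ gives log-cardinality $O(\delta^{-\kappa})$.

\medskip\noindent\textbf{Step 2: the bound $\sigma^{-\db}\delta^{-b}$.}
Partition $[0,1]^\dd$ into $\lceil\sigma^{-1/\gamma}\rceil^\dd\lesssim\sigma^{-\db}$ congruent cubes $U$, with centres $z_U$. For $G\in\G$ and $z\in U$, put
\[
v_z(x)=\{G(z,x)-G(z_U,x)\}/\sigma .
\]
The components of $v_z$ are bounded by a constant $R$ and have $\beta_X$-H\"older norm at most $2K/\sigma$. Induction on $|k|$ with (F2) gives $\|v_z^k\|_{\beta_X}\le B^{|k|}/\sigma$ for $|k|\ge1$, where $B$ is a constant. Note that only one factor $1/\sigma$ appears. Let $\nu^G_{U,x}$ be the law of $v_Z(x)$ given $Z\in U$. H\"older balls are convex and closed under uniform limits, so
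\[
\big\|x\mapsto\mm_k(\nu^G_{U,x})\big\|_{\beta_X}\le B^{|k|}/\sigma .
\]

We give each $G$ a label. For every $U$, the label records a ball of radius $\delta$ containing $G(z_U,\cdot)$. For every $U$ and $k\ne0$, it records a ball of radius $\eps(k!)^{1/4}$ containing $x\mapsto\mm_k(\nu^G_{U,x})$. The balls come from fixed coverings as in (F1), and all but finitely many of these coverings have one member. By \eqref{eq:fact} and $b>0$, the logarithm of the number of labels is at most
\[
C\sigma^{-\db}\Big\{\delta^{-b}+\sum_{k\ne0}\Big(\frac{B^{|k|}}{\sigma\eps(k!)^{1/4}}\Big)^b\Big\}\lesssim\sigma^{-\db}\delta^{-b}.
\]
For each label that occurs, choose a generator $G'$ with that label and a network $g$ with $\|g-G'\|_\infty\le\delta$. These networks form $\F(\sigma,\eps)$.

Let $G$ have the same label as $G'$, and fix $U$ and $x$. Then $d_M(\nu^G_{U,x},\nu^{G'}_{U,x})\le2\eps$. Let $\nu'$ be the law of $\{g(Z,x)-G(z_U,x)\}/\sigma$ given $Z\in U$. It arises from $\nu^{G'}_{U,x}$ by moving points by at most $3\eps$ in each coordinate. Lemma \ref{lem:moment} gives $d_M(\nu^G_{U,x},\nu')\lesssim\eps$, and hence $\chi^2(\nu^G_{U,x}*\phi_1,\nu'*\phi_1)\lesssim\eps^2$. The divergence is unchanged when we undo the common shift and scaling. Convexity over the cubes $U$ completes the proof. \qed

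\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\noindent\textbf{Step 1: the oracle inequality.}
This step is standard. Let $\ell_n^*=\ell_n(G_*,\sigma_*)$. For $\theta\in\Theta$,
\[
\E\,e^{n\{\ell_n(\theta)-\ell_n^*\}/2}=\{1-d_H^2(p_\theta,p_*)/2\}^n\le e^{-nd_H^2(p_\theta,p_*)/2}.
\]
Multiply by $\exp\{nd_H^2(p_\theta,p_*)/2-\lambda(\theta)\}$ and sum over $\Theta$. Keeping only the selected term and using \eqref{eq:mle}, we obtain for any fixed $\theta_0\in\Theta$
\begin{equation}\label{eq:exp}
\E\exp\Big[\frac n2\Big\{d_H^2(\widehat p,p_*)-\big(\ell_n^*-\ell_n(\theta_0)\big)-\frac{2\lambda(\theta_0)}n-\eta_n\Big\}\Big]\le1 .
\end{equation}
Jensen's inequality gives
\begin{equation}\label{eq:oracle}
\E\,d_H^2(\widehat p,p_*)\le\KL(p_*,p_{\theta_0})+2\lambda(\theta_0)/n+\eta_n .
\end{equation}
Let $V=\E_X\chi^2(p_*(\cdot|X),p_{\theta_0}(\cdot|X))$. Then $\E\,e^{n\{\ell_n^*-\ell_n(\theta_0)\}}=(1+V)^n$. Apply Markov's inequality to this identity and to \eqref{eq:exp}. With probability at least $1-2e^{-u}$,
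\begin{equation}\label{eq:tail}
d_H^2(\widehat p,p_*)\le V+2\lambda(\theta_0)/n+\eta_n+3u/n .
\end{equation}

\noindent\textbf{Step 2: the sieve.}
Recall that $\varsigma_i=2(1+1/n)^{-i}$, and put $\F^{(i)}=\F(\varsigma_i,\eps_n(\varsigma_i))$. Let $\Theta$ consist of the pairs $(g,\varsigma_{i-1})$ with $1\le i\le n^2$ and $g\in\F^{(i)}$. The penalty is $\lambda=\log|\F^{(i)}|+2\log n$.

We have $d_H^2\le2$ and $\eps_n(\sigma/2)\asymp\eps_n(\sigma)$. So we may assume that $n$ is large and that $\eps_n(\sigma_*/2)<1$. Then $\sigma_*\ge n^{-C}$, and $\varsigma_i\le\sigma_*\le\varsigma_{i-1}$ for some $i\le n^2$. Put $\sigma=\varsigma_i$ and $\eps=\eps_n(\sigma)\asymp\eps_n(\sigma_*)$. Since $\eps<1$, the definition \eqref{eq:eps} shows that
\begin{equation}\label{eq:balance}
n\eps^2=(\sigma\eps)^{-\kappa}\qquad\text{or}\qquad n\eps^2=\sigma^{-\db}(\sigma\eps)^{-b},
\end{equation}
where the second case occurs only under Assumption \ref{as:disp}. Thus $\log|\F^{(i)}|\lesssim n\eps^2$. Moreover $n\eps^2\ge n\eps_n(2)^2$ grows like a positive power of $n$, so $\log n\lesssim n\eps^2$.

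Take the $g\in\F^{(i)}$ that Lemma \ref{lem:entropy} assigns to $G_*$, and let $\theta_0=(g,\varsigma_{i-1})$. Adding noise decreases $\chi^2$, so the bound of that lemma also holds at noise level $\sigma_*$. In addition,
\begin{equation}\label{eq:grid}
p_{g,\sigma_*}\le(1+1/n)^Dp_{g,\varsigma_{i-1}} .
\end{equation}
Hence $1+V\le(1+1/n)^D(1+C\eps^2)$, and $V\lesssim\eps^2$. The theorem follows from \eqref{eq:oracle} and \eqref{eq:tail}. \qed

\section{Proof of Theorem \ref{thm:nn}}\label{app:nn}

We first record how networks emulate piecewise polynomials.

\begin{lemma}\label{lem:relu}
Fix $A\ge1$. Let $B_1,\dots,B_N\subset[-1,2]^{\dd+\pp}$ be boxes with disjoint interiors, where $N\le n^A$. Let $P_1,\dots,P_N$ be $\R^D$-valued polynomials of degree at most $A$, with coefficients bounded by $n^A$. There is a ReLU network of depth $O(\log n)$, with $O(N\log n)$ nonzero parameters, all in $[-1,1]$, that is within $n^{-A}$ of $P_i$ at every point of $B_i\cap[0,1]^{\dd+\pp}$ at distance at least $n^{-A}$ from $\partial B_i$.
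\end{lemma}

\begin{proof}
By repeated doubling, multiplication by a constant of size $n^{O(1)}$ takes $O(\log n)$ layers of bounded width. For $B_i=\prod_j[l_j,r_j]$, a network of this size computes
\[
w_i(v)=\Big(1-n^A\sum_j\big\{(l_j+n^{-A}-v_j)_++(v_j-r_j+n^{-A})_+\big\}\Big)_+ .
\]
This function equals one at the stated points and vanishes outside the interior of $B_i$. By Lemma A.3 of \citet{SH}, a product of boundedly many numbers in $[0,1]$ can be computed to accuracy $O(2^{-m})$ by $O(m)$ layers of bounded width, with parameters in $[-1,1]$. Apply this to the product of $w_i$ with each monomial of $P_i$, taking for $m$ a large multiple of $\log n$. Then multiply by the coefficients and add.
\end{proof}

Make the reductions of Step 2 in Appendix \ref{app:main}, define $\sigma$ and $\eps$ as there, and put $\delta=\sigma\eps$. Then $\sigma,\delta\ge n^{-C}$, $\eps\ge1/n$ and $e^{-L}\le\delta$. It suffices to find $s\lesssim n\eps^2(\log n)^{r_0-3}$ and $g\in\F_s^\circ$ with
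\begin{equation}\label{eq:goal}
\KL(p_{G_*,\sigma},p_{g,\sigma})\lesssim\eps^2 .
\end{equation}
Indeed, if $s>n$ the claimed bound is trivial. Otherwise it follows from \eqref{eq:oracle}, \eqref{eq:nnent} and \eqref{eq:grid}, because adding noise decreases $\KL$. After unused nodes are deleted, the width restriction in $\F_s$ follows from the sparsity restriction.

Under Assumption \ref{as:comp}, Lemma 5 of \citet{CKKL} gives a network within $\delta$ of $G_*$, with depth $O(\log n)$ and $O(\delta^{-\kappa}\log n)$ nonzero parameters in $[-1,1]$. Clip it and take the nearest $g\in\F_s^\circ$. Convexity gives
\begin{equation}\label{eq:klconv}
\KL\big(p_{G_*,\sigma}(\cdot|x),p_{g,\sigma}(\cdot|x)\big)\le\E|G_*(Z,x)-g(Z,x)|_2^2/(2\sigma^2),
\end{equation}
and \eqref{eq:goal} follows.

Now let Assumption \ref{as:disp} hold, and let $A$ be a large constant. Cover $[0,1]^\pp$ by a grid of $O(\delta^{-b})$ cubes $I$ of side $\ell=1\wedge\delta^{1/\beta_X}$. Call $x$ bad if it lies within $n^{-A}$ of a grid hyperplane. Averaging over shifts of the grid, we can choose one for which the bad set has $\mu_X$-measure at most $2\pp n^{-A}/\ell$. By \eqref{eq:klconv}, this set contributes at most $1/n$ to \eqref{eq:goal} for any clipped $g$. We treat the two cases of \eqref{eq:balance} in turn. In both, $g$ is obtained from Lemma \ref{lem:relu} by clipping and passing to the net.

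\medskip\noindent\textbf{Case 1: $n\eps^2=\delta^{-\kappa}$.}
Use the $O(\delta^{-\kappa})$ boxes $U\times I$ and the polynomials $\mathcal L_UT_I$ of \eqref{eq:poly}. Their coefficients are bounded by a fixed power of $n$. If $x$ is not bad, then $|g-G_*|\lesssim\delta$ outside a latent set of measure $O(n^{-A}\delta^{-1/\beta_Z})$. For large $A$, \eqref{eq:klconv} gives \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $n\eps^2=\sigma^{-\db}\delta^{-b}$.}
Use the $O(\sigma^{-\db})$ latent cubes $U$ of Step 2 in Appendix \ref{app:entropy}, and put $m=\lceil\log n\rceil$. Fix $U$ and $I$. The polynomials $x\mapsto T_I(z,x)^k$ with $|k|\le m$ have $O(m^{D+\pp})$ coefficients in all, and each is a bounded measurable function of $z$. The mean of this coefficient vector over $U$ lies in the convex hull of its values. Carath\'eodory's theorem gives $O(m^{D+\pp})$ points $z^{(i)}\in U$ and probability weights $\pi_i$ such that
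\begin{equation}\label{eq:quad}
\sum_i\pi_iT_I(z^{(i)},x)^k=\E\{T_I(Z,x)^k\mid Z\in U\}\qquad\text{for all $x$ and all $|k|\le m$}.
\end{equation}
For each $I$, partition $[0,1]$ into intervals $J_{U,i}$ of lengths $|U|\pi_i$. Apply Lemma \ref{lem:relu} with the polynomial $T_I(z^{(i)},x)$ on the box $J_{U,i}\times[-1,2]^{\dd-1}\times I$. This requires $s\lesssim n\eps^2(\log n)^{D+\pp+1}$.

Fix an $x\in I\cap[0,1]^\pp$ that is not bad. Remove from each $J_{U,i}$ the points within $n^{-A}$ of its endpoints, and let $J_U'$ be the union over $i$ of what remains. For large $A$ we have $|J_U'|\ge(1-1/n)|U|$. Consider the following four laws, each centred at $G_*(z_U,x)$ and divided by $\sigma$:
\begin{itemize}[itemsep=0pt]
\item $\nu_1$, the law of $G_*(Z,x)$ given $Z\in U$;
\item $\nu_2$, the law of $T_I(Z,x)$ given $Z\in U$;
\item $\nu_3$, the law with masses $\pi_i$ at the points $T_I(z^{(i)},x)$;
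\item $\nu_4$, the law of $g(Z,x)$ given $Z_1\in J_U'$.
\end{itemize}
By \eqref{eq:poly}, the values of $T_I$ are within $O(\delta)$ of those of $G_*$, so clipping moves them by $O(\delta)$. All four laws are therefore supported in a fixed cube. We have $W_1(\nu_1,\nu_2)\lesssim\eps$ and $W_1(\nu_3,\nu_4)\lesssim\eps+1/n$. By \eqref{eq:quad}, $\nu_2$ and $\nu_3$ share their moments up to order $m$. Lemma \ref{lem:moment} gives $d_M(\nu_1,\nu_4)\lesssim\eps$, and hence $\chi^2(\nu_1*\phi_1,\nu_4*\phi_1)\lesssim\eps^2$.

Let $\widetilde p$ be the mixture, with weights $|U|$, of the densities of $g(Z,x)+\sigma\xi$ given $Z_1\in J_U'$. By convexity, $\KL(p_{G_*,\sigma}(\cdot|x),\widetilde p)\lesssim\eps^2$. Since $p_{g,\sigma}(\cdot|x)\ge(1-1/n)\widetilde p$, we obtain \eqref{eq:goal}. \qed

\section{Proofs of Lemma \ref{lem:multi} and Theorem \ref{thm:wass}}\label{app:wass}

\begin{proof}[Proof of Lemma \ref{lem:multi}]
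Put $f_0=f-f*\phi_{\tau_0}$ and $S_j=\|(Q-Q')*\phi_{\tau_j}\|_1$. Since $\tau_{j+1}^2=\tau_j^2+3\tau_j^2$,
\[
f=f_0+\sum_{j<J}(f-f*\phi_{\sqrt3\tau_j})*\phi_{\tau_j}+f*\phi_{\tau_J}.
\]
For every $\tau$ we have $\|f-f*\phi_\tau\|_\infty\le\sqrt D\tau$. The terms other than $f_0$ therefore contribute at most $\sqrt{3D}\sum_{j<J}\tau_jS_j+2R\tau_JS_J$ to the integral.

The function $f_0$ is $2$-Lipschitz and bounded by $\sqrt D\tau_0$. Fix a real even Schwartz function $\mathsf k$ with integral one, whose Fourier transform $\widehat{\mathsf k}$ is supported in the unit ball. Put $w=\tau_0/T$ and $\mathsf k_w=w^{-D}\mathsf k(\cdot/w)$. Then $\|f_0-f_0*\mathsf k_w\|_\infty\lesssim w$. We can write $\mathsf k_w=\mathsf h_w*\phi_{\tau_0}$, where $\mathsf h_w=w^{-D}\mathsf h(\cdot/w)$ and $\widehat{\mathsf h}(\omega)=\widehat{\mathsf k}(\omega)e^{T^2|\omega|_2^2/2}$. The derivatives of $\widehat{\mathsf h}$ up to order $2D$ are $O(T^{4D}e^{T^2/2})$. Hence $|\mathsf h(y)|\lesssim e^{T^2}(1+|y|_2^2)^{-D}$, and $\|\mathsf h\|_1\lesssim e^{T^2}$. It follows that
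\[
\Big|\int f_0\,d(Q-Q')\Big|\lesssim w+\|f_0*\mathsf h_w\|_\infty S_0\lesssim\tau_0/T+e^{T^2}\tau_0S_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wass}]
We first check that
\begin{equation}\label{eq:sum}
\sum_{j=0}^J\tau_j\eps_n(\tau_j)\lesssim\Delta_n .
\end{equation}
We always have $\tau\eps_n(\tau)\le(\tau^2/n)^{1/(2+\kappa)}$. Summing this geometric series proves \eqref{eq:sum} under Assumption \ref{as:comp}. Under Assumption \ref{as:disp} we also have $\tau\eps_n(\tau)\le(\tau^{2-\db}/n)^{1/(2+b)}$. This second bound settles the cases $\db<2$ and $\db=2$, since $J\le\log_2n$. If $\db>2$, the first bound increases with $\tau$ and the second decreases. Because $\db/(\beta_Z\vee1)=a$, both equal $\delta_n$ at $\tau=\delta_n^{1/(\beta_Z\vee1)}$. Splitting the sum at this point proves \eqref{eq:sum}.

Put $v^2=\sigma_*^2-\sigma_{\min}^2$ and $Q_x^\circ=Q_*(\cdot|x)*\normal(0,v^2I_D)$. The $j$th perturbed sample has conditional density $Q_x^\circ*\phi_{\tau_j}=p_{G_*,\sigma_j}(\cdot|x)$, where $\sigma_j^2=v^2+\tau_j^2\in[\tau_j^2,2]$. The function $\eps_n$ is nonincreasing, and $d_1\le2d_H$. Theorem \ref{thm:main} and \eqref{eq:sum} therefore give $\E\,\E_X\Lambda_X(Q_X^\circ)\lesssim\Delta_n$. By the choice of $\widetilde Q_x$,
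\[
\sum_j\tau_j\|(\widetilde Q_x-Q_x^\circ)*\phi_{\tau_j}\|_1\le2\Lambda_x(Q_x^\circ)+1/n .
\]
If $f$ is $1$-Lipschitz with $f(0)=0$, then $f\circ\Pi$ is $1$-Lipschitz and bounded by $K\sqrt D$. Also, $\Pi$ fixes the support of $Q_*(\cdot|x)$, and $W_1(Q_x^\circ,Q_*(\cdot|x))\le\sqrt Dv$. Kantorovich duality and Lemma \ref{lem:multi} yield
\[
\E\,W_1(\widehat Q,Q_*)\lesssim v+\tau_0/T+e^{T^2}\Delta_n\qquad\text{for all }T\ge1 .
\]
Put $u=\tau_0/\Delta_n$ and take $T^2=1+\frac12\log(e+u)$. Since $\sqrt{e+u}\lesssim1+u/\sqrt{\log(e+u)}$, the right side is $O(v+\Delta_n+\tau_0/\sqrt{\log(e+u)})$. If $\tau_0\ne\sigma_{\min}$, then $\tau_0=1/n\le\Delta_n$. This proves the stated bound. For the sparse network sieve, use Theorem \ref{thm:nn} in place of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:minimax}}\label{app:lower}

The upper bounds follow from Theorems \ref{thm:main} and \ref{thm:wass}. For unknown noise, take $\sigma_{\min}=0$. For known noise, take $\sigma_{\min}=\sigma$, and note that either $\sigma\le\delta_n$ or $\log(e+\sigma/\Delta_n)\asymp\log n$. It remains to prove the lower bounds.

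\subsection{A hypercube of generators}

Let $r\le\dd\wedge D$, and let $\iota:\R^r\to\R^D$ pad a vector with zeros. In the next lemma, $z$ denotes the first $r$ latent coordinates.

\begin{lemma}\label{lem:cube}
Let $U_k=z_k+[0,\ell]^r$, $k\le M$, be disjoint cubes in $[0,1]^r$ with $M\ell^r\ge c_0$. Let $G_0$ satisfy
\begin{equation}\label{eq:frame}
G_0(z)=y_k+h\,\iota\big((z-z_k)/\ell\big)\ \text{ on }U_k,\qquad|y_k-y_{k'}|_\infty\ge5h\ \text{ for }k\ne k' .
\end{equation}
Let $w_1,\dots,w_N:[0,1]^\pp\to[0,1]$ have disjoint supports, each of $\mu_X$-measure at most $1/N$, and let $\int w_l\,d\mu_X\ge c_0/N$. For $\theta\in\{0,1\}^{M\times N}$, put
\[
G_\theta(z,x)=G_0(z)+\delta\sum_{k,l}\theta_{kl}\,w_l(x)\,\psi_r\big((z-z_k)/\ell\big)e_1 .
\]
There is $c_1=c_1(D)\in(0,1)$ such that the following holds if $\delta/h\le c_1\{1\wedge\sqrt{MN/n}\}$. Over this family, the minimax $W_1$ risk is at least $c\delta$ at every noise level, and the minimax $d_1$ risk is at least $c\delta/h$ when $0<\sigma_*\le c_1h$. Here $c=c(c_0,D)>0$.
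\end{lemma}

\begin{proof}
For $0\le u\le\delta/h$ and small $c_1$, the map $v\mapsto v+u\psi_r(v)e_1$ is a diffeomorphism of $[0,1]^r$ with Jacobian $1+O(u)$. It moves the uniform law by $O(u^2)$ in squared Hellinger distance. Changing $\theta_{kl}$ alters only the mixture component $\{Z\in U_k\}$, of weight $\ell^r\le1/M$, and only for $x$ in the support of $w_l$. By convexity, neighbouring laws of $(X,Y)$ have squared Hellinger distance at most $C(\delta/h)^2/(MN)\le1/(4n)$. This holds without noise, and hence at every noise level.

For the separation, fix a smooth $\zeta$ supported in $(-2,3)^D$ with $\zeta(y)=y_1$ on $[-1,2]^D$. For $x$ in the support of $w_l$, put
\[
f_x(y)=\sum_k(\theta_{kl}-\theta_{kl}')\,\zeta\big((y-y_k)/h\big).
\]
The terms have disjoint supports, so $|f_x|\lesssim1$ and $|\nabla f_x|\lesssim1/h$. Let $0\le\sigma\le c_1h$. If $\theta_{kl}\ne\theta_{kl}'$ and $y\in y_k+h[0,1]^D$, then for small $c_1$,
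\[
(\theta_{kl}-\theta_{kl}')\,\E\,\partial_1f_x(y+\sigma\xi)\ge h^{-1}\{1-CP(\sigma|\xi|_\infty>h)\}\ge1/(2h).
\]
For $z\in U_k$, the segment from $G_{\theta'}(z,x)$ to $G_\theta(z,x)$ is parallel to $e_1$ and lies in $y_k+h[0,1]^D$. Integrating along this segment, and then over $z$, gives
\[
\E f_x(G_\theta(Z,x)+\sigma\xi)-\E f_x(G_{\theta'}(Z,x)+\sigma\xi)\gtrsim(\delta/h)\,w_l(x)\,\ell^r\,\#\{k:\theta_{kl}\ne\theta_{kl}'\}.
\]
Now integrate over $x$. Taking $\sigma=\sigma_*$ shows that the $d_1$ distance is at least a constant times $(\delta/h)\Ham(\theta,\theta')/(MN)$. Taking $\sigma=0$ shows that the $W_1$ distance is at least a constant times $\delta\Ham(\theta,\theta')/(MN)$. Apply (F4).
\end{proof}

Below we choose $\delta_0\le1$ and $h\lesssim1$ such that
\begin{equation}\label{eq:need}
\delta_0\lesssim h,\qquad n(\delta_0/h)^2\lesssim MN,
\end{equation}
and we apply the lemma with $\delta\asymp\delta_0$, where $\delta/\delta_0$ is sufficiently small.

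\subsection{The terms $\eps_n$ and $\delta_n$ under Assumption \ref{as:disp}}

\noindent\textbf{Step 1: the base map.}
Let $m\ge1$ be an integer, $h>0$, $r=\dd$ and $\ell=1/(5m)$. We construct $G_0$ satisfying \eqref{eq:frame}, with $M\ge m^\dd/2$ and $\beta_Z$-H\"older norm $O(hm^\gamma)$. The corners $z_k$ are taken from the grid $m^{-1}\{0,\dots,m-1\}^\dd$. If $\beta_Z\ge1$, take $G_0(z)=5mh\,\iota(z)$.

If $\beta_Z=\gamma<1$, we use a random series, in the manner of \citet{Kah}. Let
\[
F(z)=\sum_{j\ge0}2^{-j\gamma}\sum_{v\in\mathbb Z^\dd}V_{jv}\,(1-|2^jz-v|_\infty)_+,
\]
where the $V_{jv}$ are independent and uniform on $[-1,1]^D$. Level $j$ is $O(2^{-j\gamma})$ and has Lipschitz constant $O(2^{j(1-\gamma)})$. So every realization has bounded $\gamma$-H\"older norm. Given $z\ne z'$, choose $j$ with $2\le2^j|z-z'|_\infty<4$. One hat function at this level is at least $1/2$ at $z$ and vanishes at $z'$. Conditioning on all other coefficients gives
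\[
P\{|F(z)-F(z')|_\infty\le u\}\lesssim(u/|z-z'|_\infty^\gamma)^D .
\]
Call a grid point isolated if its image is farther than $cm^{-\gamma}$ from the images of all other grid points. A point fails to be isolated with probability at most $Cc^D\sum_{v\in\mathbb Z^\dd\setminus\{0\}}|v|_\infty^{-\gamma D}$. Since $\gamma D>\dd$, this is at most $1/2$ for small $c$. Fix a realization in which at least half of the grid points are isolated, and let these be the $z_k$.

Let $S:[0,1]\to[0,1]$ equal $j/m$ on $[j/m,j/m+\ell]$ for $0\le j<m$, with $S(1)=1$ and linear interpolation in between. Apply $S$ coordinatewise, and put
\[
G_0(z)=5c^{-1}hm^\gamma F(S(z))+(h/\ell)\,\iota(z-S(z)).
\]
The map $S$ is $5/4$-Lipschitz. The second term is bounded by $h$ and has Lipschitz constant $O(hm)$. Hence $G_0$ has $\gamma$-H\"older norm $O(hm^\gamma)$, and \eqref{eq:frame} holds.

\medskip\noindent\textbf{Step 2: the parameters.}
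Put $m'=\lceil\delta_0^{-1/\beta_X}\rceil$ and $w_l(x)=\psi_\pp(m'x-l)$ for $l\in\{0,\dots,m'-1\}^\pp$. Then $N\ge\delta_0^{-b}$. For large $K$, all $G_\theta$ belong to $\G$ provided that $hm^\gamma\lesssim1$ and $\delta_0m^{\beta_Z}\lesssim1$. Each choice below meets these two conditions.

For the Hellinger bound, put $\eps=\eps_n(\sigma_*)$ and take
\[
\delta_0=\sigma_*\eps,\qquad h=\sigma_*/c_1,\qquad m=\big\lceil\sigma_*^{-1/\gamma}\wedge\delta_0^{-1/\beta_Z}\big\rceil .
\]
By \eqref{eq:eps}, $n\eps^2\le(\delta_0^{-a}\wedge\sigma_*^{-\db})\delta_0^{-b}\lesssim MN$. So \eqref{eq:need} holds, and the $d_1$ risk is at least a constant times $\eps$.

For the Wasserstein bound, take $\delta_0=\delta_n$. If $\db\le2$, take $m=h=1$; then $n\delta_n^2=\delta_n^{-b}\le N$. If $\db>2$, take $m=\lceil\delta_n^{-1/\beta_Z}\rceil$ and $h=\delta_n^{1/(\beta_Z\vee1)}$; then $n(\delta_n/h)^2=\delta_n^{-a-b}\lesssim MN$. In both cases the $W_1$ risk is at least a constant times $\delta_n$.

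\subsection{The terms $\eps_n$ and $\delta_n$ under Assumption \ref{as:comp}}

We adapt the regression construction of \citet{SH}. Put $m=\lceil\delta_0^{-1/\beta_*}\rceil$ and $x'=(x_1,\dots,x_{t_*})$. Let $\pi_j(v)=|v|^{\beta_j}$ if $\beta_j<1$, and $\pi_j(v)=v$ otherwise. The layers before $j_*$ copy $(x',z_1)$. Layer $j_*$ outputs $(v,z_1)$, where
\[
v=cm^{-\beta_{j_*}}\sum_{l\in\{0,\dots,m-1\}^{t_*}}\theta_l\,\psi_{t_*}(mx'-l).
\]
Each layer $j$ with $j_*<j<q$ maps $(v,z_1)$ to $(\pi_j(v),z_1)$. The last layer outputs $\{hz_1+\pi_q(v)\psi(z_1)\}e_1$. Unused coordinates are zero. By Assumption \ref{as:rich}, these generators belong to $\G$.

Put $B=\prod_{j>j_*}(\beta_j\wedge1)$. The generators have the form of Lemma \ref{lem:cube} with
\[
r=M=\ell=1,\qquad w_l(x)=\psi_{t_*}(mx'-l)^B,\qquad N=m^{t_*}\ge\delta_0^{-\kappa},\qquad\delta=c^Bm^{-\beta_*}.
\]
Both $(\delta_0,h)=(\sigma_*\eps_n(\sigma_*),\sigma_*/c_1)$ and $(\delta_0,h)=(\delta_n,1)$ satisfy \eqref{eq:need}. For small $c$, they give the Hellinger and the Wasserstein lower bound respectively.

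\subsection{The noise terms}

Let $\sigma=n^{-\alpha}$. We use generators $(z,x)\mapsto g(z_1)$, where the curve $g$ and its derivatives up to a fixed large order $m_0$ tend to zero uniformly. For large $n$ they belong to $\G$. In the composite case, carry $2z_1-1$ through the inner layers and apply the curve in the last one.

\medskip\noindent\textbf{Step 1: indistinguishable pairs.}
Let $m=\lceil c\log n\rceil$ for a constant $c>0$, and let $\rho\in(0,1)$. Suppose that $\nu$ is supported in $[-2\rho\sqrt m,2\rho\sqrt m]^D$, and let $V,V'\sim\nu$ be independent. For $j\ge m$,
\[
\sum_{|k|=j}\frac{\mm_k(\nu)^2}{k!}=\frac{\E\langle V,V'\rangle^j}{j!}\le\frac{(4D\rho^2m)^j}{j!}\le(4eD\rho^2)^j .
\]
The final bound also holds for $\nu=\normal(0,\rho^2I_D)$, since then $\mm_k(\nu)^2/k!\le\rho^{2|k|}$. Let $\nu,\nu'$ be measures of these two kinds, with equal moments of all orders below $m$. By (F3), for small $\rho=\rho(c,D)$,
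\begin{equation}\label{eq:two}
\|(\nu-\nu')*\phi_1\|_1^2\le\sum_k\frac{\{\mm_k(\nu)-\mm_k(\nu')\}^2}{k!}\le4\sum_{j\ge m}(4eD\rho^2)^j\le n^{-2}.
\end{equation}
The laws of the two samples of size $n$ are then within $1/2$ in total variation, also after a common rescaling. By Le Cam's two-point method, the minimax risk is at least a constant times the $W_1$ distance between the two targets.

\medskip\noindent\textbf{Step 2: known noise.}
Take $c=1$, and define $a_0,\dots,a_{2m-1}$ by
\[
\sum_ja_jt^j=2^{-m}(1-t)^m\sum_{i<m}(-t)^i .
\]
Replacing $t$ by $-t$ shows that $(-1)^ja_j\in[0,1]$ and $\sum_j|a_j|=m$. Thus $\sum_ja_j^2\ge m/2$. The zero of order $m$ at $t=1$ shows that $\sum_ja_jP(j)=0$ for every polynomial $P$ of degree below $m$. Put $u(y)=\sum_ja_j\psi(2my-j)$ on $[0,1]$. Then $|u|\le1$, $|u'|\lesssim m$ and $\int u^2\gtrsim1$, and $\int y^iu(y)\,dy=0$ for $i<m$.

Let $g$ be the quantile function of the density $1+u/2$. Its derivatives up to order $m_0$ are bounded by a power of $m$. Put $R=\rho\sigma\sqrt m$. The generators $Rz_1e_1$ and $Rg(z_1)e_1$ then belong to $\G$ for large $n$, and their laws divided by $\sigma$ satisfy \eqref{eq:two}. Testing against $u(y_1/R)$ shows that the $W_1$ distance between their laws is at least a constant times $R/m$. Hence $\mathfrak M_n(\{\sigma\})\gtrsim\sigma/\sqrt{\log n}$.

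\medskip\noindent\textbf{Step 3: unknown noise.}
We build a smooth curve whose law imitates a Gaussian. Let $(y_j,w_j)$, $j\le m^D$, be the nodes and weights of the product Gauss--Hermite rule for $\normal(0,I_D)$. The weights are positive, the nodes lie in $[-2\sqrt m,2\sqrt m]^D$, and the rule is exact for polynomials of degree below $2m$ in each variable. Put
\[
\mathsf K(y,y')=\sum_{k\in\{0,\dots,m-1\}^D}H_k(y)H_k(y')/k! .
\]
In one dimension, $|H_i(t)|\le1.09\sqrt{i!}\,e^{t^2/4}$ \citep[22.14.17]{AS}. So $|\mathsf K|\le e^{3Dm}$ when both arguments lie in this cube.

Join consecutive nodes by segments. Traverse each segment in time $e^{-3Dm}/(m^D-1)$, using a fixed smooth monotone profile whose derivatives all vanish at both ends. Let $\Gamma$ be the occupation measure of these traversals; its mass is $e^{-3Dm}$. Define
\[
w_j'=w_j\Big\{1-\int\mathsf K(y_j,y)\,\Gamma(dy)\Big\}\ge0 .
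\]
If $P$ has degree below $m$ in each variable, exactness of the rule gives $\sum_jw_jP(y_j)\mathsf K(y_j,y)=P(y)$. Therefore
\[
\sum_jw_j'P(y_j)+\int P\,d\Gamma=\int P\phi_1 .
\]
Let $g$ be the curve that rests at $y_j$ for time $w_j'$ and makes the traversals in between. Taking $P=1$ shows that its total duration is one. The law of $g(Z_1)$ has the moments of $\normal(0,I_D)$ of all orders below $m$. The derivatives of $g$ up to order $m_0$ are $O(e^{Cm})$, where $C=C(m_0,D)$. Choose $c<\alpha/C$, and then choose $\rho$ as in Step 1.

Compare the generator $\frac12\rho\sigma g(z_1)$ at noise level $\frac12\sigma$ with the generator $0$ at noise level $\frac12\sigma\sqrt{1+\rho^2}$. Both are admissible for large $n$. After division by $\sigma/2$, the two laws of $Y$ are $\nu*\phi_1$ and $\nu'*\phi_1$, where $\nu$ is the law of $\rho g(Z_1)$ and $\nu'=\normal(0,\rho^2I_D)$. So \eqref{eq:two} applies. For $m\ge5$, the first coordinate of $g(Z_1)$ has second moment $1$ and fourth moment $3$. By H\"older's inequality its mean absolute value is at least $3^{-1/2}$. The two targets are thus at distance at least $\rho\sigma/(2\sqrt3)$, and $\mathfrak M_n([\sigma/2,\sigma])\gtrsim\sigma$. This completes the proof of Theorem \ref{thm:minimax}. \qed

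\section{Proof of Theorem \ref{thm:nocov}}\label{app:nocov}

The ratios $t_j/\widetilde\beta_j$ are $1/\beta,1/\beta,t/\beta,1/\beta$, so $(\beta_*,t_*)=(\beta,t)$. The idea is that the first two layers send large latent cells to the points of a much finer grid. A narrow bump in the third layer then moves a whole cell.

\medskip\noindent\textbf{Step 1: construction.}
Write $z=(z_0,z')$ with $z'=(z_{il})_{i\le t,\,l\le k}$. For an integer $m\ge2$, put
\[
S(v)=m^{-\beta-1}\sum_{j=0}^{m-1}j\,\psi(mv-j),\qquad u_i(z')=\sum_{l=1}^km^{-l}S(z_{il}),\qquad h=m^{-(k+\beta+1)} .
\]
The function $S$ takes values in $[0,1]$, and $\|S\|_\beta\lesssim1$. There are $M=m^{kt}$ cubes $U_\nu=(\nu+[1/4,3/4]^{kt})/m$, indexed by $\nu\in\{0,\dots,m-1\}^{kt}$. On $U_\nu$, the map $u=(u_1,\dots,u_t)$ takes a constant value $u^\nu\in h\mathbb Z^t$. These values are distinct, by uniqueness of expansions in base $m$.

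The sets $A_\nu=\{z':|u(z')-u^\nu|_\infty<h/2\}$ are therefore disjoint. So the set $\mathcal I$ of indices with $|A_\nu|\le2/M$ has at least $M/2$ elements. Let $\delta=ch^\beta$ for a small constant $c$, and let $\Psi(v)=\psi_t(v+(\frac12,\dots,\frac12))$. For $\theta\in\{0,1\}^{\mathcal I}$, put
\[
V_\theta(v)=\delta\sum_{\nu\in\mathcal I}\theta_\nu\Psi\big((v-u^\nu)/h\big),\qquad
G_\theta(z)=\big(z_0/m+V_\theta(u(z'))\,\psi(z_0),\ z'\big).
\]
We have $\|V_\theta\|_\beta\lesssim1$. The four layers compute, in order, the values $S(z_{il})$, the linear forms $u_i$, the value of $V_\theta$, and the output, while copying $z$ along the way. Hence $G_\theta\in\G$.

\medskip\noindent\textbf{Step 2: testing and separation.}
Since $m\delta\le c$, the first coordinate of $G_\theta$ is, for each $z'$, a diffeomorphism from $[0,1]$ onto $[0,1/m]$. Its law has density $m\{1+O(m\delta)\}$. Changing $\theta_\nu$ affects this law only for $z'\in A_\nu$. So neighbouring models have squared Hellinger distance at most $C(m\delta)^2/M$, at every noise level.

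Fix a nonzero smooth $\zeta\ge0$ supported in $[1/4,3/4]^{kt}$, and put
\[
f(y_0,y')=y_0\sum_{\nu\in\mathcal I}(\theta_\nu-\theta_\nu')\,\zeta(my'-\nu).
\]
This function has a bounded Lipschitz constant on the convex set $[0,1/m]\times[0,1]^{kt}$, which supports every $Q_{G_\theta}$. For $\nu\in\mathcal I$ and $z'\in U_\nu$ we have $V_\theta(u(z'))=\delta\theta_\nu$. Consequently,
\[
W_1(Q_{G_\theta},Q_{G_{\theta'}})\gtrsim\int f\,d(Q_{G_\theta}-Q_{G_{\theta'}})=\delta\Big(\int\psi\Big)\Big(\int\zeta\Big)\frac{\Ham(\theta,\theta')}M .
\]
Take $m=\lceil n^{1/\{kt-2+2\beta(k+\beta+1)\}}\rceil$. Then $n(m\delta)^2/M\le c^2$, so (F4) applies for small $c$. It gives $\mathfrak M_n(\{\sigma\})\gtrsim\delta\asymp n^{-\beta/(2\beta+t')}$. \qed

\end{document}
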